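\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ethb}{\bar{\eth}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\fp}{\operatorname{f.p.}}

\title{\scshape The Goldilocks Tower and\\ the Limits of a Gauge Interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Conformally soft photons ($s=1$) and gravitons ($s=2$) of integer dimension $\Delta\le 1-s$ obey soft theorems although their wavefunctions are not pure gauge. Donnay, Pasterski and Puhm related the first of these `Goldilocks modes' to soft charges and to overleading gauge transformations, and proposed that the relation extends down the tower. We determine this relation at every order for linearized fields. For any integer spin we obtain the soft charges from a Lorentz invariant and gauge invariant surface integral of the Goldilocks curvature, which needs no renormalization and gives a finite pairing with the memory modes. We then construct harmonic diffeomorphisms of arbitrarily fast power growth whose canonical charges, together with their duals, give the soft parts of all the $w_{1+\infty}$ charges. This construction singles out a rest frame, and we prove that a loss of covariance is unavoidable. A Casimir identity confines any Lorentz covariant family of gauge charges to the integers $1-s<\Delta<1+s$, whatever the gauge, the falloffs or the renormalization scheme.
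\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of flat space holography rests on the infrared triangle, which ties soft theorems to memory effects and to large gauge symmetries~\cite{Strominger}. In the celestial basis all three are organized by a conformal dimension. If $N(u,\hat x)$ is the news of a massless field of integer spin $s$, its moments
\begin{equation}\label{Mk}
M_k(\hat x)=\frac1{k!}\int du\,u^k N(u,\hat x)\,,\qquad k=0,1,2,\dots
\end{equation}
are conformal primaries of dimension $\Delta=1-k$ and spin $|J|=s$. They appear at order $\omega^{k-1}$ in the soft expansion, and in gravity they make up the $w_{1+\infty}$ tower~\cite{GHPS,Sw,FPR1}. For photons and gravitons with $k<s$, the primary wavefunction of dimension $1-k$ is pure gauge, and its symplectic product with the field is the charge of a large gauge transformation~\cite{PS,DPP0}. For $k\ge s$ the wavefunction has nonzero curvature, and the role of gauge symmetry is much less clear.

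Donnay, Pasterski and Puhm~\cite{DPP} studied the first such case, $k=s$, and named these wavefunctions Goldilocks modes. They obtained the soft charge from a saddle point term by taking large $r$ before the soft limit. The symplectic product with the full wavefunction diverges. For the photon they renormalized it, and found an operator that follows from the soft theorem but is not equivalent to it. Their saddle point pairing with the memory modes has a pole at the soft dimension. Finally, they matched mixed helicity combinations of Goldilocks modes to the overleading gauge transformations of Campiglia and Laddha~\cite{CLphoton,CLgraviton}, and outlined an extension to $k>s$.

Several parts of the tower are now understood. At null infinity the integer dimension modes form a canonically paired basis~\cite{FPR2} (see also~\cite{CMS}). The corresponding charges are related to multipole moments~\cite{COS2}, and they are antipodally matched across spatial infinity in electrodynamics~\cite{CL18,FL} and in linearized gravity~\cite{CFLN}. They also have twistorial, Noether and quasi-local descriptions~\cite{AMS,CF,KMR}. As for gauge transformations in spacetime, Peraza obtained the whole photon tower from $O(r^k)$ parameters~\cite{Peraza}, and this was extended to Yang--Mills theory in~\cite{NPP}. In gravity there are overleading diffeomorphisms for $k=2$~\cite{CLgraviton,Horn}, finitely many multipole symmetries at each order~\cite{COS1}, and an all-order extension of the self-dual phase space~\cite{NP}. We know of no derivation of the full gravitational charges with $k>2$ from diffeomorphisms. Nor do we know of a result deciding whether any of these gauge descriptions can respect the Lorentz symmetry on which the celestial basis is built.

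Here we settle both questions, and compute the charge of the full Goldilocks wavefunction at every order. There are three results. In stating them we write $\oint$ for integration over the unit sphere, $\ell$ for the degree of a spherical harmonic, and $\eth$ for the spin raising derivative.

First, let $s\ge1$ and $k\ge s$, and smear the Goldilocks mode with a function $f$ made of harmonics $\ell\ge k$. We build a closed two-form from its curvature and that of the radiative field. Its integral over any sphere at spatial infinity is
\begin{equation}\label{main1}
\Q=(-1)^s\,\frac{(k+s-1)!}{(k-s)!}\oint \bar f\,M_k\,.
\end{equation}
The construction is Lorentz and gauge invariant, and involves no saddle point approximation or counterterm. At $k=s$ it gives the entire soft operator. At $k>s$ it omits $k^2-s^2$ components, and we show that no gauge invariant charge at spatial infinity can measure these.

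Second, for every $k\ge0$ and every real function $\mu$ on the sphere with finitely many harmonics, we give a vector field that preserves harmonic gauge and has angular components of order $r^{k-1}$. Its Iyer--Wald charge $Q_\xi$ is exactly gauge invariant. Together with the dual charge $\widetilde Q_\xi$ it has finite part
\begin{equation}\label{main2}
\fp\big(\widetilde Q_\xi+iQ_\xi\big)=-\frac1{4\pi G\,k!}\oint\mu\,\ethb^k\eth^{k+2}M_k\,.
\end{equation}
These are the soft parts of all the higher spin charges of~\cite{FPR1}. The case $k=2$ is that of~\cite{CLgraviton}.

Third, no Lorentz covariant assignment of charges to gauge parameters can produce any $M_k$ with $k\ge s$. This holds for every integer spin, with no assumption about gauge fixing, falloffs or renormalization. We also show that mixed helicity Goldilocks modes are never a gauge transformation plus a radiative solution. The matching found in~\cite{DPP} holds for the leading angular components but not for the full field.

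We work with linearized fields, so the charges we compute are soft charges. The first two results assume that the news has compact support in $u$, which excludes the tails caused by long range interactions. The third does not need this assumption.

Section~\ref{sec:soft} expresses the field near spatial infinity in terms of memory modes. In section~\ref{sec:gold} we construct the Goldilocks tower and derive~\eqref{main1}. Section~\ref{sec:gauge} contains the overleading symmetries and~\eqref{main2}, and section~\ref{sec:nogo} the obstruction to making them covariant. We compare the two descriptions in section~\ref{sec:disc}. Two calculations are placed in appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Soft Sector Near Spatial Infinity}\label{sec:soft}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes our conventions and locates the moments~\eqref{Mk} in the bulk. The tools are standard~\cite{NPen,PR}.

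\subsection{From News to Curvature}

We use Cartesian coordinates $X^\mu=(t,\vec x)$ with signature $(-+++)$, and set
\begin{equation}
\vec x=r\hat x\,,\qquad u=t-r\,,\qquad v=t+r\,,\qquad \tau=t/r\,.
\end{equation}
The spinor dyad $(o,\iota)$ at $\hat x$ obeys $o_\alpha\iota^\alpha=1$. The products $o\bar o$, $\iota\bar\iota$ and $o\bar\iota$ are the vectors $\p_t+\hat x\cdot\nabla$, $\frac12(\p_t-\hat x\cdot\nabla)$ and $(\hat\theta+i\hat\varphi)/\sqrt2$. On a function of spin weight $\sigma$ we take
$\eth=(\p_\theta+i\csc\theta\,\p_\varphi-\sigma\cot\theta)/\sqrt2$, so that $\ethb\eth=-\frac12(\ell-\sigma)(\ell+\sigma+1)$ on harmonics of degree $\ell$. On scalars it follows that
\begin{equation}\label{eig}
\ethb^p\eth^p=\eth^p\ethb^p=\Big(-\frac12\Big)^p\frac{(\ell+p)!}{(\ell-p)!}=(-1)^p\,p!\,P_\ell^{(p)}(1)\,,
\end{equation}
where $P_\ell^{(p)}$ is the $p$-th derivative of the Legendre polynomial. This vanishes exactly when $\ell<p$. The operator $\ethb$ is injective on positive spin weight, and $\eth$ on negative spin weight. We write $[F]_\ell$ for the degree $\ell$ part of $F$.

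The curvature of a spin $s$ gauge field is a symmetric spinor obeying $\nabla^{\alpha_1\dot\alpha}\phi_{\alpha_1\dots\alpha_{2s}}=0$. The opposite helicity is carried by the conjugate spinor. Let $\phi_j$ be the contraction with $j$ copies of $\iota$ and $2s-j$ copies of $o$. It has spin weight $s-j$, and in the coordinates $(u,r,\hat x)$ the field equations are
\begin{equation}\label{NP}
(r\p_r+2s-j)\phi_{j+1}=\ethb\phi_j\,,\qquad
\Big(r\p_u-\tfrac12r\p_r-\tfrac{j+1}2\Big)\phi_j=\eth\phi_{j+1}\,,
\end{equation}
for $0\le j<2s$. By injectivity, the first equation determines the components with $j<s$ from $\phi_s$, and the second those with $j>s$. A solution is therefore fixed by the scalar
\begin{equation}
\psi=r^s\phi_s\,.
\end{equation}
We normalize the photon and graviton curvatures by
\begin{equation}\label{norm}
2\psi=x^i(E_i+iB_i)\quad(s=1)\,,\qquad 2\psi=x^ix^j(\mathcal E_{ij}+i\mathcal B_{ij})\quad(s=2)\,,
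\end{equation}
where $\mathcal E_{ij}=R_{0ji0}$ and $\mathcal B_{ij}=\frac12\epsilon_{ikl}R_{0jkl}$.

The news $N$ has spin weight $-s$. With $q^\mu=(1,\hat q)$, the solution with news $N$ is the superposition of plane waves
\begin{equation}\label{whit}
\phi[N]_{\alpha_1\dots\alpha_{2s}}(X)=-\frac1{2\pi}\oint_{\hat q}o_{\alpha_1}(\hat q)\cdots o_{\alpha_{2s}}(\hat q)\,\p_u^sN(-q\cdot X,\hat q)\,.
\end{equation}
We call it radiative when $N$ is smooth and supported in some interval $|u|\le T$. It then obeys $\phi_j=O(r^{j-2s-1})$ and $r\phi_{2s}\to\p_u^{s-1}N$ at $\scri^+$.

To find $\psi$ we use $r\,o_\alpha(\hat q)o_\beta(\hat q)\,o^\alpha(\hat x)\iota^\beta(\hat x)=\eth(\hat q\cdot\vec x)$, where $\eth$ acts on $\hat q$. Both sides are rotation covariant, and both equal $-r\sin\theta/\sqrt2$ when $\hat q$ is displaced from $\hat x$ by $\theta$ along a meridian. Since $\eth^2(\hat q\cdot\vec x)=0$, integration by parts trades each factor $\eth(\hat q\cdot\vec x)\p_u$ for an $\eth$ acting on the second argument of $N$. This gives $\psi=-\frac1{2\pi}\oint_{\hat q}(\eth^sN)(-q\cdot X,\hat q)$, and the addition theorem then gives
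\begin{equation}\label{psil}
[\psi]_\ell=-\int_{-1}^1dy\,P_\ell(y)\,[\eth^sN]_\ell(t-ry,\hat x)\,.
\end{equation}

\subsection{The Memory Tower}

Consider a radiative solution in the region $r>|t|+T$. There the integral~\eqref{psil} covers the whole support of $N$. Changing variables to $u'=t-ry$ and expanding the polynomial $P_\ell(\tau-u'/r)$, we find the exact formula
\begin{equation}\label{tail}
[\psi]_\ell=\sum_{k=0}^{\ell}(-1)^{k+1}\,r^{-1-k}\,P_\ell^{(k)}(\tau)\,[\eth^sM_k]_\ell\,.
\end{equation}
The $k$-th term is the field of
\begin{equation}\label{mem}
\phi^{[k]}=\phi\big[(-1)^k\delta^{(k)}(u)M_k\big]\,.
\end{equation}
This is the memory mode of dimension $1+k$ of~\cite{DPP}, smeared with $M_k$. It is smooth in the exterior $|t|<r$ of the light cone, and homogeneous in $X$ of degree $-1-k-s$. The memory modes are thus the homogeneous terms in the expansion of a radiative field at spatial infinity.

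Only the harmonics $\ell\ge k$ of $M_k$ enter~\eqref{tail}. These carry the same information as $\eth^{k+s}M_k$, which is the part of $M_k$ fixed by the tower of tree level soft theorems~\cite{HS,CL18,CP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Goldilocks Modes at All Orders}\label{sec:gold}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now construct the bulk solutions that are paired with~\eqref{mem} and compute their charges. Throughout this section $k\ge s\ge1$.

\subsection{Goldstone-like Wavefunctions}

For $s=1,2$ the conformal primary wavefunction of dimension $\Delta$~\cite{PS,DPP} has curvature proportional to
\begin{equation}\label{cpw}
(\Delta-1)\Delta\cdots(\Delta+s-2)\;o_{\alpha_1}(\hat q)\cdots o_{\alpha_{2s}}(\hat q)\,(-q\cdot X\mp i0)^{-\Delta-s}\,,
\end{equation}
with $s$ factors in front. We take this as the definition for higher $s$. The prefactor is nonzero at $\Delta=1-k$.

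Let $f$ be a finite sum of harmonics with spin weight $-s$ and $\ell\ge k$. By~\eqref{eig} we can write it uniquely as
\begin{equation}\label{fmu}
f=\ethb^{k+s}\eth^k\bar\mu\,,
\end{equation}
where $\mu$ is a complex scalar made of harmonics $\ell\ge k$. We define the Goldilocks mode at level $k$ by
\begin{equation}\label{G}
\gamma=G_k[f]=\phi\Big[f\,\frac{u^{k-1}\log|u|}{(k-1)!}\Big]\,.
\end{equation}
Its relation to~\eqref{cpw} depends on the level.

\paragraph{$\boldsymbol{\Delta=1-s}$} The profile appearing in~\eqref{whit} is the principal value of $1/u$. So $G_s[f]$ is the mode studied in~\cite{DPP}, smeared with $f$ and averaged over the two $i0$ prescriptions. The condition $\ell\ge k$ is automatic.

\paragraph{$\boldsymbol{\Delta<1-s}$} Now~\eqref{cpw} is proportional to the polynomial $o^{2s}(q\cdot X)^{k-1-s}$. As a function of $\hat q$ this contains only harmonics $\ell\le k-1$, which is the truncation of the multiplet found in~\cite{PPT}. The primary smeared with $f$ therefore vanishes at $\Delta=1-k$. Its derivative with respect to $\Delta$, averaged over the two prescriptions, is a nonzero multiple of~\eqref{G}. The idea of keeping this first order term is taken from appendix~B of~\cite{DPP}.

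\medskip
Rescaling $X$ shifts the logarithm in~\eqref{G} by a constant. The resulting polynomial drops out of~\eqref{whit}, by differentiation if $k=s$ and by the vanishing just noted if $k>s$. Hence $\gamma$ is exactly homogeneous of degree $k-1-s$. It is smooth for $|t|<r$, where $q\cdot X$ has nonzero gradient in $\hat q$ along its zero set.

\subsection{Soft Charges without Renormalization}

Given two solutions $\gamma$ and $\phi$, consider the current
\begin{equation}\label{J}
\mathcal J_{\beta\dot\beta}=\bar\gamma_{\dot\beta\dot\alpha_2\dots\dot\alpha_{2s}}\,\phi_{\beta\alpha_2\dots\alpha_{2s}}\,X^{\alpha_2\dot\alpha_2}\cdots X^{\alpha_{2s}\dot\alpha_{2s}}\,.
\end{equation}
For $s=1$ this is the polarized stress tensor contracted with $X$, and for $s=2$ the polarized Bel--Robinson tensor contracted three times with $X$. It is conserved. Derivatives of $\bar\gamma$ and $\phi$ drop out by the field equations, and $\nabla^{\beta\dot\beta}X^{\alpha\dot\alpha}\propto\epsilon^{\beta\alpha}\epsilon^{\dot\beta\dot\alpha}$ is contracted with symmetric spinors.

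\paragraph{Relation to the symplectic product} Define
\begin{equation}\label{ps}
p_s(x)=\prod_{j=1-s}^{s-1}(x-j)\,,\qquad\text{so that}\qquad p_s(k)=\frac{(k+s-1)!}{(k-s)!}\,.
\end{equation}
Acting on powers of $u$ one checks that $\p_u^s\,u^{2s-1}\p_u^{s-1}=p_s(1+u\p_u)$. If $\gamma$ and $\phi$ were both radiative, with news $\p_uC'$ and $N$, the flux of $\mathcal J$ through $\scri^+$ would be
\begin{equation}
\int du\oint u^{2s-1}\,\p_u^s\bar C'\,\p_u^{s-1}N=(-1)^s\int du\oint\bar C'\,p_s(1+u\p_u)N\,.
\end{equation}
Without $p_s$ this is the symplectic pairing of shear and news. For a primary $C'\propto u^{1-\Delta}$, the operator reduces to the number $p_s(\Delta-1)$. This is our reason for using $\mathcal J$ as a gauge invariant version of the symplectic current. The calculation below does not rely on it.

\paragraph{The surface charge} Take $\gamma=G_k[f]$ and $\phi=\phi^{[k]}$. Then $\mathcal J$ has degree
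\begin{equation}
(k-1-s)+(-1-k-s)+(2s-1)=-3\,,
\end{equation}
so the closed three-form $*\mathcal J$ is invariant under dilatations. Cartan's formula gives $d(i_X{*\mathcal J})=0$. We define
\begin{equation}\label{Qdef}
\Q=\int_S i_X{*\mathcal J}\,,
\end{equation}
where $S$ is any sphere in the region $|t|<r$ that surrounds the light cone. The result does not depend on $S$. Since $X^\mu\p_\mu$ is Lorentz invariant, so is the pairing $\Q$.

One can also read off $\Q$ from the full radiative field. By~\eqref{tail}, the flux of $\mathcal J$ through the ball $r<R$ at $t=0$ is a sum of powers of $R$ and one multiple of $\log R$. Up to orientation, $\Q$ is the coefficient of the logarithm. This explains why no subtraction scheme enters.

\paragraph{Evaluation} We have $X=\frac v2\,o\bar o+u\,\iota\bar\iota$. On a sphere of constant $u$ and $r$, and with a choice of orientation,
\begin{equation}\label{Qsum}
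\Q=\oint r^2\Big[\frac v2\,\mathcal J(o\bar o)-u\,\mathcal J(\iota\bar\iota)\Big]
=\oint r^2\sum_{j=0}^{2s}\Big(1-\frac js\Big)\binom{2s}j\Big(\frac v2\Big)^{2s-j}u^j\,\bar\gamma_j\,\phi^{[k]}_j\,.
\end{equation}
Only the finitely many harmonics present in $f$ contribute. We use the freedom in $S$ to send $u\to0^-$ at fixed $r$. Each harmonic of $\phi_j^{[k]}$ is polynomial in $\tau$. In appendix~\ref{app:cone} we show that every $\gamma_j$ grows at most like $\log|u|$, and that on the light cone
\begin{equation}\label{cone}
\gamma_0=-(k+s-1)!\;r^{k-1-s}\,\eth^s\bar\mu\,,\qquad
\phi_0^{[k]}=\frac{(-1)^{s+1}}{(k-s)!}\,r^{-1-k-s}\,\ethb^{k-s}\eth^{k+s}M_k\,.
\end{equation}
Only the term $j=0$ of~\eqref{Qsum} survives the limit. Integrating by parts on the sphere and using~\eqref{fmu}, we obtain
\begin{equation}\label{Qres}
\Q=p_s(k)\oint\mu\,\ethb^k\eth^{k+s}M_k=(-1)^s\,p_s(k)\oint\bar f\,M_k\,,
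\end{equation}
which is~\eqref{main1}.

As a check, take $s=k=1$ and $\mu=\cos\theta$, with the static dipole $\phi^{[1]}_1=r^{-3}\cos\theta$. Then $\gamma_1=r^{-1}F(\tau)\cos\theta$ with $F=\tau+(1-\tau^2)\operatorname{artanh}\tau$. Solving~\eqref{NP} for the other components turns~\eqref{Qsum} into
\begin{equation}
\Q=-\Big[\tau F+\tfrac12(1-\tau^2)F'\Big]\oint\cos^2\theta=-\oint\cos^2\theta
\end{equation}
for every $|\tau|<1$, in agreement with~\eqref{Qres}.

\subsection{Pairing with Memory}\label{sec:pair}

Since $M_k$ is arbitrary, \eqref{Qres} is also the pairing between Goldilocks modes of dimension $1-k$ and memory modes of dimension $1+k$. It is finite, and it is nondegenerate on the harmonics $\ell\ge k$. For $k=s$ there are no other harmonics. The charges of the full bulk wavefunctions are then equivalent to the subleading soft photon and sub-subleading soft graviton operators.

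For $k>s$ there remain $k^2-s^2$ components of $M_k$, those with $s\le\ell<k$. No better choice of wavefunction can recover them. Take $N=\p_u^kb(u)\,Y(\hat x)$, where $b$ is a bump function of unit integral and $Y$ is a harmonic in this range. Then $M_k=(-1)^kY$, while $M_0=\dots=M_\ell=0$. By~\eqref{tail} the curvature vanishes identically for $r>|t|+T$. No gauge invariant charge at spatial infinity distinguishes this solution from the vacuum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overleading Symmetries at All Orders}\label{sec:gauge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We next obtain the same charges from gauge transformations. A single family of scalar functions serves for both photons and gravitons. In this section $k\ge0$.

\subsection{Harmonic Gauge Parameters}

A function $r^\delta F(\tau)Y_{\ell m}$ solves the wave equation when
\begin{equation}\label{ode}
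(1-\tau^2)F''+2\delta\,\tau F'+\big[\ell(\ell+1)-\delta(\delta+1)\big]F=0\,.
\end{equation}
For $\delta=-1-j$ this is the $j$-th derivative of Legendre's equation. Multiplying a solution of that equation by $(1-\tau^2)^j$ gives a solution with $\delta=j-1$. Let $\mathsf Q_\ell$ be the Legendre function of the second kind, which differs from $\frac12P_\ell\log\frac{1+\tau}{1-\tau}$ by a polynomial. For any finite sum of harmonics $\mu$ we set
\begin{equation}\label{lambda}
\lambda=r^k\sum_\ell\Lambda_{k\ell}(\tau)\,[\mu]_\ell\,,\qquad
\Lambda_{k\ell}=\frac{(1-\tau^2)^{k+1}}{2^k\,k!}\,\mathsf Q_\ell^{(k+1)}(\tau)\,.
\end{equation}
Then $\Box\lambda=0$ for $|t|<r$. The most singular term of $\mathsf Q_\ell^{(k+1)}$ at $\tau=1$ is $\frac12k!\,(1-\tau)^{-k-1}$, so
\begin{equation}\label{Lam}
\Lambda_{k\ell}=a(\tau)+(1-\tau)^{k+1}\,b(\tau)\log(1-\tau)\,,\qquad a(1)=1\,,
\end{equation}
with $a$ and $b$ analytic at $\tau=1$. Thus $\lambda\sim r^k\mu$ at $\scri^+$. This is a closed form for the parameters that were constructed as series in~\cite{CLphoton,Peraza}.

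\subsection{Photon and Graviton Charges}

We take $\mu$ real. We will show that for both spins the charge and its dual are the two real parts of
\begin{equation}\label{I}
I_\lambda(u,r)=\oint r\,\lambda\,\psi\,.
\end{equation}

\paragraph{Gauge theory} In units with $e=1$, the electric and magnetic charges are $Q_\lambda=\oint r^2\lambda E_r$ and $\widetilde Q_\lambda=\oint r^2\lambda B_r$. By~\eqref{norm},
\begin{equation}
Q_\lambda+i\widetilde Q_\lambda=2I_\lambda\,.
\end{equation}

\paragraph{Gravity} Let $\vec L=\vec x\times\nabla$ and define
\begin{equation}\label{xi}
\xi^0=0\,,\qquad\vec\xi=\vec L\lambda\,.
\end{equation}
This field is divergence free, and $\Box\xi^\mu=0$ because $\vec L$ commutes with $\Box$. It therefore preserves harmonic gauge. It is tangent to the spheres, with $\xi^A\propto r^{k-1}\epsilon^{AB}D_B\mu$ at leading order. For $k=1$ we get the area preserving superrotations, and for $k=2$ the leading behavior used in~\cite{CLgraviton}. The harmonics $\ell=k$ have $\lambda=r^k\mu$, and give the current multipole symmetries of~\cite{COS1}.

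The Iyer--Wald charge~\cite{IW} of a perturbation $h_{\mu\nu}$ with trace $h$ is $Q_\xi=\frac1{16\pi G}\oint r^2K^{0i}\hat x_i$, where
\begin{equation}
K^{\mu\nu}=\xi^\mu\p_\sigma h^{\nu\sigma}-\xi^\mu\p^\nu h+\xi_\sigma\p^\nu h^{\mu\sigma}+\tfrac12h\,\p^\nu\xi^\mu-h^{\sigma\nu}\p_\sigma\xi^\mu-(\mu\leftrightarrow\nu)\,.
\end{equation}
For a general $\xi$ this depends on the gauge of $h_{\mu\nu}$. An overleading charge would then be sensitive to the gauge fixing at subleading orders in $r$. The choice~\eqref{xi} avoids this problem. Since $\xi^0=\vec x\cdot\vec\xi=0$, the first, second and fourth terms do not contribute to $K^{0i}\hat x_i$. In the fifth we use $x_i\p_l\xi^i=-\xi_l$. This leaves
\begin{equation}\label{K}
K^{0i}\hat x_i=-\frac1r\,\vec\xi\cdot\vec V\,,\qquad V_l=(x^j\p_j-1)h_{0l}-x^j\p_th_{jl}\,.
\end{equation}
On the other hand, the linearized Riemann tensor gives $\mathcal B_{ij}=\frac12\epsilon_{ikl}\p_kw_{jl}$ with $w_{jl}=\p_jh_{0l}-\p_th_{jl}$. Commuting $x^j$ through $L_l$, we find
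\begin{equation}\label{B}
2x^ix^j\mathcal B_{ij}=x^jL_lw_{jl}=L_l(x^jw_{jl})-\epsilon_{ijl}x^iw_{jl}=L_l\big(x^jw_{jl}-h_{0l}\big)=\vec L\cdot\vec V\,.
\end{equation}
We insert~\eqref{xi} in~\eqref{K} and integrate $\vec L$ by parts over the sphere, which gives
\begin{equation}\label{Qxi}
Q_\xi=\frac1{8\pi G}\oint r\,\lambda\,x^ix^j\mathcal B_{ij}\,.
\end{equation}
This holds at every finite $u$ and $r$, and in every gauge for $h_{\mu\nu}$.

As in~\cite{CLgraviton}, the other parity requires a dual charge. We define $\widetilde Q_\xi$ as the charge of the same vector field on the dual solution, whose curvature is $i\phi$. This replaces $\mathcal B$ by $\mathcal E$ in~\eqref{Qxi}, so
\begin{equation}\label{Qgrav}
\widetilde Q_\xi+iQ_\xi=\frac1{4\pi G}\,I_\lambda\,.
\end{equation}

\subsection{From Gauge Charges to Goldilocks Charges}

Substituting~\eqref{tail} and~\eqref{lambda} into~\eqref{I} gives, for $r>|t|+T$,
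\begin{equation}\label{Isum}
I_\lambda=\sum_\ell\sum_{j=0}^\ell(-1)^{j+1}\,r^{k-j}\,\Lambda_{k\ell}(\tau)\,P_\ell^{(j)}(\tau)\oint[\mu]_\ell\,\eth^sM_j\,.
\end{equation}
Let $r\to\infty$ at fixed $u<-T$, with $\tau=1+u/r$. The terms with $j>k$ vanish, and so do the logarithms in~\eqref{Lam}. Each term with $j\le k$ becomes a homogeneous polynomial of degree $k-j$ in $(r,u)$, plus a vanishing remainder. Following~\cite{CLphoton,Peraza}, we define the finite part as the constant term of the resulting polynomial. It is unchanged if we use $(t,u)$ in place of $(r,u)$.

The constant term comes from $j=k$ alone. Using~\eqref{eig} we obtain
\begin{equation}\label{fp}
\fp I_\lambda=-\frac1{k!}\oint\mu\,\ethb^k\eth^{k+s}M_k\,.
\end{equation}
For $s=1$ this reproduces the soft part of the charges of~\cite{Peraza}. For $s=2$, combining it with~\eqref{Qgrav} proves~\eqref{main2}.

We extend~\eqref{fp} linearly to complex $\mu$. It is then a multiple of $\oint\mathcal T\,\eth^{k+s}M_k$ with $\mathcal T=\ethb^k\mu$, and every harmonic of spin weight $-k$ has this form. In gravity $\eth^{k+2}M_k$ is, up to normalization, the soft part of the spin $k$ charge aspect of~\cite{FPR1,FPR2}. So the vector fields~\eqref{xi} reach the whole tower.

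The discarded terms contain no new observables. Each divergent coefficient in~\eqref{Isum} involves only the harmonics $\ell\ge j$ of one $M_j$ with $j<k$, so it is a charge of the form~\eqref{fp} at the lower level $j$. On solutions where the lower charges vanish, $I_\lambda$ converges without subtraction.

Finally, for $k\ge s$ we can compare~\eqref{fp} with~\eqref{Qres}:
\begin{equation}\label{dict}
\Q=-k!\,p_s(k)\,\fp I_\lambda\qquad\text{when}\qquad f=\ethb^{k+s}\eth^k\bar\mu\,.
\end{equation}
This is a one-to-one correspondence, at every level, between the charges of the Goldilocks modes and those of the overleading parameters with $\ell\ge k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Obstructions}\label{sec:nogo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The correspondence~\eqref{dict} relates charges rather than wavefunctions, and it depends on a rest frame. We now show that it can be upgraded neither to an identity of wavefunctions nor to a covariant statement.

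\subsection{Mixed Helicity Modes Are Not Asymptotically Pure Gauge}

The limit to $\scri^+$ sends $\tau\to1$. By homogeneity and~\eqref{cone}, $\gamma_0$ behaves there as a nonzero multiple of $r^{k-1-s}\eth^s\bar\mu$. A radiative solution has $\phi_0=O(r^{-2s-1})$, and a gauge transformation has no curvature. The opposite helicity cannot cancel $\gamma_0$, because in a complex solution it belongs to the independent dotted spinor. Different levels cannot cancel either, since they have different powers of $r$. Hence no nonzero combination of the modes~\eqref{G} and their conjugates is a gauge transformation plus a radiative solution.

This corrects the interpretation of the mixed helicity combinations in sections 5.1.3 and 5.2.3 of~\cite{DPP}. For the photon the point can be seen from the expansions given there. After smearing, their combination has $A_B=rD_B\mu+\dots$, which agrees with the angular part of $d(r\mu)$. But it has $A_r=O(r^{-1})$, whereas $\p_r(r\mu)=\mu$. So $F_{rB}\to D_B\mu$, while a radiative field has $F_{rB}=O(r^{-2})$. The angular matching does anticipate the correct relation between charges, since the profile $\eth^s\bar\mu$ in~\eqref{cone} involves the same $\mu$ as~\eqref{dict}.

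\subsection{A Casimir Bound on Gauge Charges}\label{sec:casimir}

The photon charge~\eqref{fp} is not Lorentz covariant, as a simple example shows. For $k=1$, the choices $\mu=1$ and $\mu=\cos\theta$ give $\lambda=t$ and $\lambda=x^3$. The first has zero charge on every radiative solution. The second is its variation under a boost, and measures an $\ell=1$ component of $M_1$. One might hope to repair this with other parameters, another gauge or other counterterms. We now show that this is impossible.

Let $\Xi$ be a space of tensor fields of rank at most $s-1$, which is the rank of a spin $s$ gauge parameter. They may be smooth fields or distributions on an open set, or formal series in $r$ and $\log r$. They need not obey any equation or falloff condition. Dual parameters are included by taking a direct sum. Let $\mathcal H$ be any space of linearized spin $s$ solutions. We complexify both spaces and assume that they are closed under infinitesimal Lorentz transformations. A bilinear charge $Q(\xi,h)$ is \emph{covariant} if
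\begin{equation}\label{cov}
Q(\delta\xi,h)+Q(\xi,\delta h)=0
\end{equation}
for every such transformation $\delta$. We do not assume that $Q$ is local, continuous or gauge invariant.

The complexified Lorentz algebra is a sum of two copies of $\mathfrak{sl}_2$, with generators $\vec J_\pm$ normalized as angular momenta. Put $\mathsf A=4\vec J_+^{\,2}+1$ and $\mathsf B=4\vec J_-^{\,2}+1$, and consider the Casimir
\begin{equation}\label{Z}
Z_s=(\mathsf A-\mathsf B)\prod_{j=1}^{s-1}\Big[(\mathsf A-\mathsf B)^2-8j^2(\mathsf A+\mathsf B)+16j^4\Big]\,.
\end{equation}
When $\mathsf A=a^2$ and $\mathsf B=b^2$ this polynomial factorizes as
\begin{equation}\label{Zfac}
Z_s=4^{2s-1}\,p_s\Big(\frac{a-b}2\Big)\,p_s\Big(\frac{a+b}2\Big)\,.
\end{equation}

\paragraph{Gauge parameters} In appendix~\ref{app:cas} we prove that $Z_s$ is the zero differential operator on tensor fields of rank at most $s-1$. Equation~\eqref{cov} says that the map $\xi\mapsto Q(\xi,\cdot)$ intertwines the Lorentz actions on $\Xi$ and on the linear functionals on $\mathcal H$. Therefore
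\begin{equation}\label{ZQ}
Z_s\,Q(\xi,\cdot)=0\qquad\text{for all }\xi\in\Xi\,.
\end{equation}

\paragraph{Celestial operators} Suppose a linear observable on $\mathcal H$ transforms as a primary of dimension $\Delta$ and spin $J$. On such a primary the two Casimirs are numbers, with $a=\Delta+J-1$ and $b=\Delta-J-1$. By~\eqref{Zfac}, $Z_s$ multiplies any smearing of this observable by $4^{2s-1}p_s(J)\,p_s(\Delta-1)$. For $J=\pm s$ this is
\begin{equation}\label{Zeig}
\pm4^{2s-1}\,(2s-1)!\;p_s(\Delta-1)\,,
\end{equation}
which vanishes only for the integers $1-s<\Delta<1+s$.

\medskip
An operator is invertible on the span of finitely many eigenvectors with nonzero eigenvalues. Combining this with~\eqref{ZQ}, we reach the following conclusion.
\begin{quote}\itshape
If a covariant gauge charge $Q(\xi,\cdot)$ is a finite sum of smeared primaries of spin $\pm s$, then the terms with $\Delta\notin\{2-s,\dots,s\}$ add up to zero on $\mathcal H$.
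\end{quote}
For the moments $M_k$ with $k\ge s$, of either helicity, the eigenvalues~\eqref{Zeig} are nonzero and pairwise distinct. If the charge is a finite sum of smeared moments, each term with $k\ge s$ must therefore vanish separately. No Goldilocks charge arises from a covariant gauge charge, even with lower charges added to it.

The bound is sharp for photons and gravitons. It allows $\Delta=1$ for $s=1$ and $\Delta=0,1,2$ for $s=2$. These are exactly the dimensions at which pure gauge primaries or shadow primaries, and their canonical charges, are known~\cite{PS,DPP0}.

Because $\mathcal H$ is arbitrary, the argument has three further consequences. First, we may take $\mathcal H$ to be the invariant subspace on which the moments below level $k$ vanish. So covariance cannot hold even up to lower charges. Second, we may allow tails in the radiative data. The coefficient of $u^{-2}$ in the photon news is a primary with $\Delta=0$ and $|J|=1$, so the bound applies to the gauge description of the logarithmic soft photon theorem~\cite{CLP}. Third, the bound constrains perturbative Yang--Mills theory and general relativity, since the part of a covariant gauge charge that is linear in the fluctuation obeys~\eqref{cov}.

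None of this affects the Ward identities of~\cite{CLphoton,CLgraviton,Peraza,CLP}. The space of soft charges at each level is Lorentz invariant. What cannot be covariant is its labeling by gauge parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge, Curvature, and the Conformally Soft Tower}\label{sec:disc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The same polynomial appears in the curvature charge~\eqref{Qres} and in the obstruction~\eqref{Zeig}. It divides the tower in two.
\begin{itemize}
\item For $k<s$ we have $p_s(k)=0$. The primaries have no curvature, and a covariant gauge description is allowed.
\item For $k\ge s$ we have $p_s(k)\ne0$. The covariant parameter is the curvature of a Goldilocks mode. For photons and gravitons a gauge description exists in each rest frame, but there is no covariant one.
\end{itemize}

\paragraph{Conservation} Both kinds of charge depend only on the field near spatial infinity. The conservation of $\Q$ between $\scri^-_+$ and $\scri^+_-$ is the statement that~\eqref{Qdef} is independent of $S$. For the gauge charge, $\Lambda_{k\ell}$ and $P_\ell^{(k)}$ both have parity $(-1)^{\ell+k}$. The term $j=k$ of~\eqref{Isum} is then even in $\tau$, so the same $\lambda$ has the same finite part at past and future null infinity. These statements are forms of the antipodal matching in~\cite{CL18,CFLN}. They continue to hold with matter whenever the exterior field has the form~\eqref{tail}.

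\paragraph{Open problems} We have not computed the nonlinear completion of~\eqref{Qxi} or its algebra, so we do not claim that the vector fields~\eqref{xi} represent the $w_{1+\infty}$ bracket. We have also not extended~\eqref{Qres} to fields with tails, whose expansion at spatial infinity contains logarithms~\cite{FL,CFLN}. Section~\ref{sec:casimir} restricts both problems. Any Lorentz covariant realization of the full tower must use parameters other than spacetime gauge parameters, as the constructions of~\cite{AMS,CF} do.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Values on the Light Cone}\label{app:cone}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This appendix justifies the limit taken in~\eqref{Qsum} and derives~\eqref{cone}. Applying~\eqref{psil} to~\eqref{G} gives
\begin{equation}\label{psiG}
[r^s\gamma_s]_\ell=-\frac{r^{k-1}\,[\eth^sf]_\ell}{(k-1)!}\int_{-1}^1dy\,P_\ell(y)\,(\tau-y)^{k-1}\log|\tau-y|\,.
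\end{equation}
The term proportional to $\log r$ has dropped out because $\ell\ge k$.

Let $\mathcal C_p$ be the set of functions $a(\tau)+(\tau-1)^p\,b(\tau)\log|\tau-1|$ with $a$ and $b$ analytic at $\tau=1$. Put $w=\tau-y$ and expand $P_\ell(\tau-w)$ in powers of $w$. The integral in~\eqref{psiG} becomes a combination, with polynomial coefficients, of the integrals $\int_{\tau-1}^{\tau+1}w^{k-1+i}\log|w|\,dw$ with $i\ge0$. It therefore lies in $\mathcal C_k$.

On a homogeneous function $r^\delta F(\tau)$, the operators in~\eqref{NP} act on $F$ as
\begin{equation}
r\p_r=\delta-(\tau-1)\p_\tau\,,\qquad r\p_u=\p_\tau\,.
\end{equation}
The first preserves $\mathcal C_p$, and the second maps $\mathcal C_p$ to $\mathcal C_{p-1}$ for $p\ge1$. So each harmonic of $\gamma_j$ lies in $\mathcal C_k$ for $j\le s$, and in $\mathcal C_{k+s-j}$ for $j>s$. Since $k\ge s$, all components grow at most logarithmically at $u=0$.

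For $F\in\mathcal C_k$ with $k\ge1$, the function $F$ is continuous at $\tau=1$ and $(\tau-1)F'\to0$ there. The same is true for the polynomial profiles of $\phi^{[k]}$. For both solutions the first equation of~\eqref{NP} becomes algebraic on the light cone when $j<s$. Iterating it gives
\begin{equation}\label{rec}
\ethb^s\phi_0=(\delta+s+1)(\delta+s+2)\cdots(\delta+2s)\,\phi_s\qquad\text{at }u=0\,.
\end{equation}

For the memory mode $\delta=-1-k-s$, and the factor in~\eqref{rec} is $(-1)^sk!/(k-s)!$. Equations~\eqref{tail} and~\eqref{eig} give
\begin{equation}
\phi_s^{[k]}\big|_{u=0}=-\frac1{k!}\,r^{-1-k-s}\,\ethb^k\eth^{k+s}M_k\,.
\end{equation}
Since $\ethb^s$ is injective on spin weight $s$, the second formula in~\eqref{cone} follows.

For the Goldilocks mode we need~\eqref{psiG} at $\tau=1$. Rodrigues' formula gives, for $\operatorname{Re}\nu>-1$,
\begin{equation}
\int_{-1}^1dy\,P_\ell(y)(1-y)^\nu=\frac{(-1)^\ell\,2^{\nu+1}\,\Gamma(\nu+1)^2}{\Gamma(\nu+\ell+2)\,\Gamma(\nu-\ell+1)}\,.
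\end{equation}
At $\nu=k-1+\epsilon$ with $\ell\ge k$ we have $1/\Gamma(k-\ell+\epsilon)=(-1)^{\ell-k}(\ell-k)!\,\epsilon+O(\epsilon^2)$. The term linear in $\epsilon$ is
\begin{equation}
\int_{-1}^1dy\,P_\ell(y)(1-y)^{k-1}\log(1-y)=(-2)^k\,[(k-1)!]^2\,\frac{(\ell-k)!}{(\ell+k)!}\,.
\end{equation}
By~\eqref{eig} this is $[(k-1)!]^2$ times the inverse of the eigenvalue of $\ethb^k\eth^k$. Inserting~\eqref{fmu} into~\eqref{psiG}, we find
\begin{equation}
\gamma_s\big|_{u=0}=-(k-1)!\;r^{k-1-s}\,\ethb^s\eth^s\bar\mu\,.
\end{equation}
Here $\delta=k-1-s$, and the factor in~\eqref{rec} is $(k+s-1)!/(k-1)!$. This gives the first formula in~\eqref{cone}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Casimir Identity}\label{app:cas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove that $Z_s=0$ on tensor fields of rank $n\le s-1$. The underlying fact, that tensoring with a finite dimensional representation shifts the Casimir labels by its weights, is due to Kostant~\cite{Kostant}. We give a direct argument because we need an exact identity of differential operators.

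A rank $n$ tensor has $n$ undotted and $n$ dotted spinor indices. Thus $\vec J_+=\vec L_++\frac12\sum_{i=1}^n\vec\sigma_i$, where $\vec L_+$ is the orbital part and the Pauli matrices $\vec\sigma_i$ act on the $i$-th undotted index. Define
\begin{equation}
\vec I_i=\vec L_++\tfrac12(\vec\sigma_1+\dots+\vec\sigma_i)\,,\qquad\mathsf A_i=4\vec I_i^{\,2}+1\,,\qquad 0\le i\le n\,,
\end{equation}
and define $\mathsf B_i$ in the same way from $\vec J_-$. All the $\mathsf A_i$ and $\mathsf B_i$ commute, and $\mathsf A_n=\mathsf A$, $\mathsf B_n=\mathsf B$.

The difference $\mathsf A_0-\mathsf B_0$ is proportional to $\epsilon^{\mu\nu\rho\sigma}X_\mu\p_\nu X_\rho\p_\sigma$, which is the zero operator. So $\mathsf A_0=\mathsf B_0$, which proves the claim for scalars.

Next put $T_i=2\vec I_{i-1}\cdot\vec\sigma_i+1$. The identity $(\vec I\cdot\vec\sigma)^2=\vec I^{\,2}-\vec I\cdot\vec\sigma$ gives $T_i^2=\mathsf A_{i-1}$. Expanding $\vec I_i^{\,2}$ gives $\mathsf A_i=\mathsf A_{i-1}+2T_i+1$. Hence
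\begin{equation}\label{rel}
(\mathsf A_i-\mathsf A_{i-1}-1)^2=4\mathsf A_{i-1}\,,\qquad(\mathsf B_i-\mathsf B_{i-1}-1)^2=4\mathsf B_{i-1}\,.
\end{equation}

We now treat the $\mathsf A_i$ and $\mathsf B_i$ as commuting variables with $\mathsf B_0=\mathsf A_0$. Each relation~\eqref{rel} is monic and quadratic in its variable of highest index. Divide $Z_s(\mathsf A_n,\mathsf B_n)$ by these relations, starting from $i=n$. The remainder $\rho$ has degree at most one in each $\mathsf A_i$ and $\mathsf B_i$ with $i\ge1$, and its coefficients are polynomials in $\mathsf A_0$. It suffices to show that $\rho=0$.

Fix $\mathsf A_0=a_0^2$ with $a_0\notin\mathbb Z$, and put $b_0=a_0$. The numerical solutions of~\eqref{rel} are
\begin{equation}
\mathsf A_i=a_i^2\,,\quad a_i=a_{i-1}\pm1\,,\qquad\mathsf B_i=b_i^2\,,\quad b_i=b_{i-1}\pm1\,.
\end{equation}
The two values at each step are distinct, because $a_{i-1}$ and $b_{i-1}$ are never zero. At every solution $(a_n-b_n)/2$ is an integer of modulus at most $n\le s-1$. By~\eqref{Zfac}, $Z_s$ vanishes there, and so does $\rho$.

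Fix a solution for all variables except $\mathsf A_n$. Then $\rho$ is an affine function of $\mathsf A_n$ with two distinct zeros, so both of its coefficients vanish at that solution. Repeating this for $\mathsf A_{n-1},\dots,\mathsf A_1$ and then for $\mathsf B_n,\dots,\mathsf B_1$ shows that every coefficient of $\rho$ vanishes at $\mathsf A_0=a_0^2$. This holds for infinitely many $a_0$, so $\rho=0$.

\end{document}
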